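\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Top}{top}
\newcommand{\PP}{\mathbb P}
\newcommand{\rs}{\mathord{\upharpoonright}}

\begin{document}

\title[Compact $\Delta$-spaces and their products]{A description of compact spaces $X$ for which $C_p(X)$ is distinguished, and the product problem for $\Delta$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The locally convex space $C_p(X)$ is distinguished exactly when $X$ is a $\Delta$-space. Assuming $V=L$, we prove that a \v{C}ech-complete space is a $\Delta$-space if and only if it is a countable union of closed subspaces admitting point-finite neighbourhood assignments. Under the same assumption we obtain the following results:

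1) A compact space is a $\Delta$-space if and only if it is a countable union of scattered Eberlein compact spaces.
2) A metrizable space is a $\Delta$-space if and only if it is $\sigma$-discrete.
3) The product of a \v{C}ech-complete or metrizable $\Delta$-space with any $\Delta$-space is a $\Delta$-space.

In the opposite direction, we force a compact $\Delta$-space of cardinality $\aleph_1$ and scattered height $3$ whose square is not a $\Delta$-space. Hence the question of K\k{a}kol and Leiderman whether the product of two compact $\Delta$-spaces is a $\Delta$-space is undecidable in ZFC. No large cardinals are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A locally convex space is \emph{distinguished}, in the terminology of J.~Dieudonn\'e and L.~Schwartz \cite{DS}, when its strong dual is barrelled. We are concerned with the space $C_p(X)$ of continuous real functions on $X$ with the pointwise topology. All topological spaces below are Tychonoff. J.~K\k{a}kol and A.~Leiderman showed that distinguishedness of $C_p(X)$ corresponds to a property of $X$ which G.~M.~Reed and E.~K.~van Douwen had considered for sets of reals (see \cite{Reed}).

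\begin{definition}
We call $X$ a \emph{$\Delta$-space}, and write $X\in\Delta$, if whenever $D_0\supseteq D_1\supseteq\cdots$ are subsets of $X$ with $\bigcap_nD_n=\emptyset$, there are open sets $V_0\supseteq V_1\supseteq\cdots$ with $D_n\subseteq V_n$ and $\bigcap_nV_n=\emptyset$.
\end{definition}

\begin{theorem}[{\cite[Theorems 2.1 and 3.4]{KL}}]\label{th:KL}
The space $C_p(X)$ is distinguished if and only if $X\in\Delta$. Every \v{C}ech-complete $\Delta$-space is scattered.
\end{theorem}

Two questions about compact spaces were raised in Sections 3 and 5 of \cite{KL}.
\begin{enumerate}
\item[(A)] Which scattered compact spaces belong to $\Delta$?
\item[(B)] Is the product of two compact $\Delta$-spaces a $\Delta$-space?
\end{enumerate}

Much of the later work concerns (A). Scattered Eberlein compact spaces are in $\Delta$ \cite{FKLS}, and so are countable unions of them \cite{KL2}. The latter class includes the one-point compactifications of Isbell--Mr\'owka spaces. Compact $\Delta$-spaces have countable tightness \cite{KL2}, and countably compact $\Delta$-spaces are compact \cite{JMSS}. On the other hand, $[0,\omega_1]\notin\Delta$ \cite{KL}, and A.~Leiderman and P.~Szeptycki \cite{LS} showed that $\Delta$ omits all Souslin trees and some compact spaces of scattered height~$3$. As for (B), R.~Carvalho and V.~Rodrigues \cite{CR}, building on work of J.~Brendle \cite{Brendle}, forced a set of reals in $\Delta$ whose square is not in $\Delta$. To our knowledge, the compact case has been open in both directions.

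In this paper we answer (A) in G\"odel's constructible universe and show that ZFC does not decide (B). The answer to (A) uses the following notion.

\begin{definition}
A \emph{scant cover} \cite{FKLS}, or point-finite neighbourhood assignment, of $X$ is a family $\{N_x:x\in X\}$ of open sets such that $x\in N_x$ and $\{x:y\in N_x\}$ is finite for each $y\in X$. We call $X$ \emph{$\sigma$-scant} if it is a countable union of closed subspaces each of which has a scant cover.
\end{definition}

Every $\sigma$-scant space is in $\Delta$. Our main result is a converse.

\begin{theorem}\label{th:A}
Assume $V=L$. If $X$ is \v{C}ech-complete or metrizable, then $C_p(X)$ is distinguished if and only if $X$ is $\sigma$-scant. If $X$ is compact, then $C_p(X)$ is distinguished if and only if $X$ is a countable union of scattered Eberlein compact spaces.
\end{theorem}

\begin{theorem}\label{th:B}
The statement that the product of any two compact $\Delta$-spaces is a $\Delta$-space is independent of {\rm ZFC}. So is the statement that every compact $\Delta$-space is a countable union of scattered Eberlein compact spaces.
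\end{theorem}

In Section \ref{decomposition} we prove, under $V=L$, a decomposition theorem for arbitrary $\Delta$-spaces. Its proof follows the method of W.~Fleissner \cite{Fleissner}: a diamond principle at regular cardinals, and GCH at singular ones. This method was adapted to countably paracompact spaces by S.~Watson \cite{Watson}, and to spaces all of whose subsets are analytic by Z.~Balogh and H.~Junnila \cite{BJ}. The closest earlier result is due to P.~Nyikos \cite{Nyikos}: under $V=L$, closed discrete subsets of locally countable, countably metacompact spaces are $G_\delta$-sets.

Section \ref{compact} contains the main argument, which needs no bound on the character or the scattered height. We approximate a \v{C}ech-complete $\Delta$-space by a chain of smaller perfect images of its subspaces, and show that each point of the space has only finitely many representatives along the chain. Applications to the Banach spaces $C(X)$ and to trees follow.

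Section \ref{metr} treats metrizable spaces. In Section \ref{products} we study products, construct the counterexample to (B), and list some open problems. For unexplained notions we refer to \cite{Engelking} and \cite{Kunen}.

\section{Decomposition Theorem}\label{decomposition}

A function $g:X\to\omega$ is \emph{lower semicontinuous} (lsc) if all the sets $\{g\le n\}$ are closed. We shall use the following form of the definition of $\Delta$.

\begin{lemma}\label{lem:lsc}
$X\in\Delta$ if and only if for every $f:X\to\omega$ there is an lsc function $g:X\to\omega$ with $g\ge f$.
\end{lemma}
\begin{proof}
The formula $D_n=\{f>n\}$ is a one-to-one correspondence between functions $f:X\to\omega$ and decreasing sequences $(D_n)$ with empty intersection. Larger functions correspond to larger sets, and lsc functions correspond to sequences of open sets.
\end{proof}

The next facts are known. We include the short proofs.

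\begin{lemma}[\cite{KL,KL2}]\label{lem:operations}
The class $\Delta$ is closed under subspaces, closed continuous images, and countable unions of closed subspaces.
\end{lemma}
\begin{proof}
The case of subspaces is clear. Let $\pi:X\to Y$ be a closed continuous surjection with $X\in\Delta$, and let $f:Y\to\omega$. Take an lsc function $g\ge f\circ\pi$ and let $h(y)$ be the minimum of $g$ on $\pi^{-1}(y)$. Then $h\ge f$, and $\{h\le n\}=\pi(\{g\le n\})$ is closed.

Now let $X=\bigcup_kF_k$ with $F_k\in\Delta$ closed, and let $f:X\to\omega$. Take lsc functions $g_k\ge f\rs F_k$ on $F_k$. The closed sets $C_n=\bigcup_{k\le n}\{g_k\le n\}$ increase and cover $X$, and $f\le n$ on $C_n$. So $g(x)=\min\{n:x\in C_n\}$ is lsc and $g\ge f$.
\end{proof}

\begin{proposition}\label{prop:scant}
For a space $X$, the following conditions are equivalent{\rm:}
\begin{enumerate}
\item[{\rm (1)}] $X$ is $\sigma$-scant.
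\item[{\rm (2)}] Each $x\in X$ has open neighbourhoods $U(x,0)\supseteq U(x,1)\supseteq\cdots$ such that for every $y\in X$ the set $\{x:y\in U(x,n)\}$ is finite for some $n$.
\item[{\rm (3)}] $X=\bigcup_nF_n$, where $F_n$ is closed and has a scant cover $\{N_x:x\in F_n\}$ with $|\{x:y\in N_x\}|\le n$ for every $y\in F_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) $\Rightarrow$ (2). Let $X=\bigcup_kF_k$, where $F_k$ is closed and has a scant cover $\{N^k_x:x\in F_k\}$. Put $W^k_x=N^k_x\cup(X\setminus F_k)$ for $x\in F_k$, and $W^k_x=X\setminus F_k$ otherwise. Let $U(x,n)=\bigcap_{k\le n}W^k_x$. If $y\in F_n$ and $y\in U(x,n)$, then $x\in F_n$ and $y\in N^n_x$, which leaves finitely many $x$.

(2) $\Rightarrow$ (3). Let $F_n$ be the set of those $y$ for which $|\{x:y\in U(x,n)\}|\le n$. These sets are closed and cover $X$. Take $N_x=U(x,n)\cap F_n$ for $x\in F_n$.

The implication (3) $\Rightarrow$ (1) is trivial.
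\end{proof}

A space is \emph{$\sigma$-discrete} if it is a countable union of discrete subspaces.

\begin{proposition}\label{prop:productive}
Let $X$ be $\sigma$-scant. Then $X$ is $\sigma$-discrete, and $X\times Y\in\Delta$ for every $Y\in\Delta$. In particular, $X\in\Delta$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:operations} we may assume that $X$ has a scant cover $\{N_x:x\in X\}$. Put $S(z)=\{x:z\in N_x\}$, so that $z\in S(z)$, and let $E_k=\{z:|S(z)|=k\}$. If $z,z'\in E_k$ and $z'\in\bigcap_{x\in S(z)}N_x$, then $z'\in S(z')=S(z)$. Thus each point of $E_k$ has a neighbourhood meeting $E_k$ in a finite set, and $E_k$ is discrete.

Let $f:X\times Y\to\omega$. For each $x\in X$ take an lsc function $g_x\ge f(x,\cdot)$ on $Y$, and put $g(z,y)=\max\{g_x(y):x\in S(z)\}$. Then $g\ge f$, and the set $\{g>n\}=\bigcup_xN_x\times\{g_x>n\}$ is open.
\end{proof}

We use $V=L$ only through GCH and the following principle, known as \emph{diamond for stationary systems}.

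\begin{theorem}[Fleissner \cite{Fleissner}; see also \cite{Tall}]\label{th:diamond}
Assume $V=L$, and let $\kappa$ be a regular uncountable cardinal. Suppose that a stationary set $S_g\subseteq\kappa$ is given for every $g:\kappa\to\omega$, and that $g\rs\delta=h\rs\delta$ implies $S_g\cap(\delta+1)=S_h\cap(\delta+1)$. Then there are functions $g_\delta:\delta\to\omega$, $\delta<\kappa$, such that $\{\delta\in S_g:g\rs\delta=g_\delta\}$ is stationary for every $g:\kappa\to\omega$.
\end{theorem}

The principle is usually stated for functions $\kappa\to\kappa$. The form above follows by composing with a retraction of $\kappa$ onto $\omega$.

Let $|X|=\kappa>\aleph_0$. A \emph{filtration} of $X$ is an increasing sequence $(M_i)_{i<\cf\kappa}$ of infinite subsets of $X$ of cardinality less than $\kappa$ which covers $X$ and satisfies $M_i=\bigcup_{j<i}M_j$ for limit $i$. If $\Phi$ assigns a countable subset of $X$ to every finite subset of $X$, we call $M\subseteq X$ \emph{$\Phi$-closed} when $\Phi(E)\subseteq M$ for all finite $E\subseteq M$.

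\begin{theorem}\label{th:decomposition}
Assume $V=L$. Let $X$ be an uncountable $\Delta$-space and let $\Phi$ be as above. Then there are a filtration $(M_i)$ of $X$ by $\Phi$-closed sets and a function $g:X\to\omega$ such that
\begin{equation}\label{eq:closed}
\cl\{y\in M_i:g(y)\le n\}\subseteq M_i\quad\text{for all $i$ and all $n\in\omega$.}
\end{equation}
\end{theorem}
\begin{proof}
Let $\kappa=|X|$, and identify the underlying set of $X$ with $\kappa$. All closures are taken in the topology of $X$.

\emph{Case 1: $\kappa$ is regular.} For $g:\kappa\to\omega$ put
\[
S_g=\bigl\{\delta<\kappa:\ \cl\{\xi<\delta:g(\xi)\le n\}\not\subseteq\delta\text{ for some }n\bigr\}.
\]
The $\Phi$-closed infinite ordinals form a club in $\kappa$. So it suffices to find $g$ for which $S_g$ is nonstationary, since a club of such ordinals missing $S_g$ is then the required filtration.

Suppose that every $S_g$ is stationary. The set $S_g\cap(\delta+1)$ depends only on $g\rs\delta$, so Theorem \ref{th:diamond} provides a sequence $(g_\delta)$. Call $\delta$ \emph{active} if there are $n_\delta\in\omega$ and $x_\delta\ge\delta$ with
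\[
x_\delta\in\cl\{\xi<\delta:g_\delta(\xi)\le n_\delta\},
\]
and fix such a pair for each active $\delta$. Let $C$ be the club of those $\delta$ for which $x_\varepsilon<\delta$ whenever $\varepsilon<\delta$ is active. The points $x_\delta$ with $\delta\in C$ active are distinct. Hence there is $f:X\to\omega$ with $f(x_\delta)=n_\delta+1$ for all these $\delta$. Let $g\ge f$ be lsc, and take $\delta\in C\cap S_g$ with $g\rs\delta=g_\delta$. Then $\delta$ is active, and $x_\delta$ belongs to the closed set $\{g\le n_\delta\}$. This contradicts $g\ge f$.

\emph{Case 2: $\kappa$ is singular.} Let $\theta=\cf\kappa$. Fix a strictly increasing continuous sequence of cardinals $(\kappa_i)_{i<\theta}$ with $\kappa_0>\theta$ and supremum $\kappa$. A \emph{frame} is a filtration $(A_i)_{i<\theta}$ with $|A_i|=\kappa_i$; for example, $(\kappa_i)_{i<\theta}$ is a frame. We make two observations.

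(a) \emph{For every frame $(A_i)$ there is $g:X\to\omega$ such that, for all $i$ and $n$, the closure of $\{y\in A_i:g(y)\le n\}$ has cardinality at most $\kappa_i$.}

Let $T_i$ be the set of pairs $(B,n)$ with $B\subseteq A_i$, $|\cl B|>\kappa_i$ and $n\in\omega$. By GCH, $T_i$ can be listed in order type at most $\kappa_i^+$. By recursion on $i$, and along this list for each $i$, choose distinct points $x(i,B,n)\in\cl B$ for $(B,n)\in T_i$. This is possible because at each step concerning $T_i$ at most $\kappa_i+\sum_{j<i}\kappa_j^+=\kappa_i$ points have been used. Take $f:X\to\omega$ with $f(x(i,B,n))=n+1$, and an lsc function $g\ge f$. If the closure of $B=\{y\in A_i:g(y)\le n\}$ had more than $\kappa_i$ points, then $x(i,B,n)$ would lie in $\{g\le n\}$, which is impossible.

(b) \emph{For every frame $(A_i)$ and all sets $E_i\subseteq X$ with $|E_i|\le\kappa_i$ there is a frame $(A_i')$ with $A_i\cup E_i\subseteq A_i'$.}

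Indeed, write $A_j\cup E_j=\{e(j,\alpha):\alpha<\kappa_j\}$ and put
\[
A_i'=\{e(j,\alpha):j<\theta,\ \alpha<\min(\kappa_i,\kappa_j)\}.
\]

Using (a) and (b) alternately, we obtain frames $(A^k_i)_{i<\theta}$ and functions $g_k:X\to\omega$, $k\in\omega$, such that $A_i^{k+1}$ contains $A_i^k$, all sets $\Phi(E)$ with $E\subseteq A_i^k$ finite, and all sets $\cl\{y\in A_i^k:g_k(y)\le n\}$. The sets $M_i=\bigcup_kA_i^k$ are $\Phi$-closed and form a filtration. For $y\in X$ let $j$ be least with $y\in M_j$, choose $k(y)$ with $y\in A_j^{k(y)}$, and put $g(y)=\max\{k(y),g_{k(y)}(y)\}$. If $y\in M_i$, then $i\ge j$, and so $y\in A_i^{k(y)}$. Therefore
\[
\{y\in M_i:g(y)\le n\}\subseteq\bigcup_{k\le n}\{y\in A_i^k:g_k(y)\le n\}.
\]
The closure of this finite union is contained in $M_i$, which proves \eqref{eq:closed}.
\end{proof}

Whenever Theorem \ref{th:decomposition} is applied, we use the following notation. For $x\in X$, let $i(x)$ be the least $i$ with $x\in M_i$; it is either $0$ or a successor. Put $M_{-1}=\emptyset$, and for $i$ zero or a successor put
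\[
F_{i,n}=\cl\{y\in M_{i-1}:g(y)\le n\}\subseteq M_{i-1}.
\]
Thus $x\notin F_{i(x),n}$ for all $x$ and $n$.

\section{Applications to \v{C}ech-complete and compact spaces $X\in\Delta$}\label{compact}

We begin with a construction that works in ZFC. Let $X$ be a scattered \v{C}ech-complete space. Fix a compactification $K$ of $X$ and open sets $O_n\subseteq K$ with $X=\bigcap_nO_n$. The \emph{rank} $\rho(x)$ of $x\in X$ is the ordinal $\alpha$ with $x\in X^{(\alpha)}\setminus X^{(\alpha+1)}$, where $X^{(\alpha)}$ is the $\alpha$-th Cantor--Bendixson derivative. The set
\[
G_x=\{x\}\cup\{y\in X:\rho(y)<\rho(x)\}
\]
is open in $X$. For $B\subseteq X$, let $\Top(B)$ be the set of points of $B$ of maximal rank; it is empty if the ranks on $B$ have no maximum. If $B$ is compact and nonempty, then there is a last nonempty set of the form $B\cap X^{(\alpha)}$, and it is compact and discrete. So in this case $\Top(B)$ is finite and nonempty.

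For $x\in X$ and $n\in\omega$ choose a continuous function $\varphi_{x,n}:K\to[0,1]$ with
\[
\varphi_{x,n}(x)=1,\qquad\{\varphi_{x,n}>0\}\subseteq O_n,\qquad\{\varphi_{x,n}>0\}\cap X\subseteq G_x.
\]
For finite $E\subseteq X$, let $\mathcal W(E)$ be the countable family of all finite intersections of sets $\varphi_{x,n}^{-1}(I)$, where $x\in E$, $n\in\omega$, and $I$ is an open interval with rational endpoints. Define
\[
\Phi(E)=\bigcup\{\Top(W\cap X):W\in\mathcal W(E)\text{ and }\Top(W\cap X)\text{ is finite}\}.
\]
For nonempty $M\subseteq X$, let $\pi_M:K\to[0,1]^{M\times\omega}$ be the map with coordinates $\varphi_{x,n}$, $x\in M$, $n\in\omega$, and put
\[
X_M=\bigcap_{n\in\omega}\ \bigcup_{x\in M}\{\varphi_{x,n}>0\},\qquad Y_M=\pi_M(X_M).
\]
Note that $M\subseteq X_M\subseteq X$, and that $X_M$ increases with $M$.

\begin{lemma}\label{lem:quotient}
Let $M\subseteq X$ be nonempty and $\Phi$-closed.
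\begin{enumerate}
\item[{\rm (1)}] $Y_M$ is \v{C}ech-complete, and $\pi_M\rs X_M$ is a perfect map onto $Y_M$.
\item[{\rm (2)}] $\pi_M$ maps $M$ bijectively onto $Y_M$. For $y\in X_M$, denote by $r_M(y)$ the point of $M$ with the same image as $y$.
\item[{\rm (3)}] If $y\in X_M$ and $r_M(y)\in M'\subseteq X$, then $y\in X_{M'}$.
\item[{\rm (4)}] If $M'\supseteq M$ is $\Phi$-closed and $y\in X_M$, then either $r_{M'}(y)=r_M(y)$ or $\rho(r_{M'}(y))<\rho(r_M(y))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $Y_M$ consists of those $z\in\pi_M(K)$ such that for each $n$ some coordinate $z(x,n)$ is positive. Hence it is a $G_\delta$-subset of the compact space $\pi_M(K)$, and $X_M=\pi_M^{-1}(Y_M)$. Both assertions follow.

(2) If $x,x'\in M$ are distinct and $\rho(x')\ge\rho(x)$, then $\varphi_{x,0}(x')=0$ and $\varphi_{x,0}(x)=1$. So $\pi_M$ is injective on $M$.

Let $y\in X_M$. The fibre $B=\pi_M^{-1}(\pi_M(y))$ is a compact subset of $X$, so $T=\Top(B)$ is finite and nonempty. The set $G=\bigcup_{t\in T}G_t$ is open in $X$ and contains $B$. Write $G=G'\cap X$ with $G'$ open in $K$. The compact set $\pi_M(K\setminus G')$ does not contain $\pi_M(y)$, so it misses some basic neighbourhood of $\pi_M(y)$ in the cube. Taking the preimage, we find a finite $E\subseteq M$ and $W\in\mathcal W(E)$ with $B\subseteq W\subseteq G'$. Then $T\subseteq W\cap X\subseteq G$, whence $\Top(W\cap X)=T$. Therefore $T\subseteq\Phi(E)\subseteq M$, and $B$ meets $M$.

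(3) For $z=r_M(y)$ and every $n$ we have $\varphi_{z,n}(y)=\varphi_{z,n}(z)=1$.

(4) Let $z=r_M(y)$ and $z'=r_{M'}(y)$. Since $z\in M'$, we have $\varphi_{z,0}(z')=\varphi_{z,0}(y)=1$. Hence $z'\in G_z$.
\end{proof}

\begin{theorem}\label{th:cech}
Assume $V=L$. For a \v{C}ech-complete space $X$, the following conditions are equivalent{\rm:}
\begin{enumerate}
\item[{\rm (1)}] $C_p(X)$ is distinguished.
\item[{\rm (2)}] $X\in\Delta$.
\item[{\rm (3)}] $X$ is $\sigma$-scant.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{th:KL} and Proposition \ref{prop:productive}, only (2) $\Rightarrow$ (3) needs proof. We argue by induction on $\kappa=|X|$. A countable space is a countable union of singletons, so assume that $\kappa$ is uncountable. By Theorem \ref{th:KL}, $X$ is scattered. Apply Theorem \ref{th:decomposition} to the function $\Phi$ defined above, obtaining a filtration $(M_i)_{i<\theta}$ and a function $g$. We write $X_i$, $Y_i$, $\pi_i$, $r_i$ for the objects associated with $M_i$.

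\emph{Step 1: the neighbourhoods.} By Lemmas \ref{lem:operations} and \ref{lem:quotient}, each $Y_i$ is a \v{C}ech-complete $\Delta$-space of cardinality $|M_i|<\kappa$. By the inductive hypothesis, $Y_i$ carries neighbourhoods $V_i(z,n)$ as in Proposition \ref{prop:scant}(2).

Let $x\in X$ and $i=i(x)$. The set $F_{i,n}$ is closed in $X_i$, so $\pi_i(F_{i,n})$ is closed in $Y_i$. This image does not contain $\pi_i(x)$, because $F_{i,n}\subseteq M_i\setminus\{x\}$ and $\pi_i$ is injective on $M_i$. We can therefore choose open neighbourhoods $U(x,n)$ of $x$ in $X$, decreasing in $n$, such that
\begin{align}
U(x,n)&\subseteq\{\varphi_{x,n}>0\},\label{eq:U1}\\
\pi_i\bigl(U(x,n)\cap X_i\bigr)&\subseteq V_i(\pi_i(x),n)\setminus\pi_i(F_{i,n}).\label{eq:U2}
\end{align}
We show that they satisfy Proposition \ref{prop:scant}(2). Fix $y\in X$.

\emph{Step 2: the representatives of $y$.} Let $j$ be the least ordinal with $y\in X_j$, and put
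\[
R=\{r_i(y):j\le i<\theta\},\qquad J=\{i(z):z\in R\}.
\]
By Lemma \ref{lem:quotient}(4), the ordinals $\rho(r_i(y))$ are nonincreasing in $i$, and distinct points of $R$ have distinct ranks. Hence $R$ and $J$ are finite. By Lemma \ref{lem:quotient}(3), $y\in X_i$ for every $i\in J$, so all members of $J$ are at least $j$. Since also $i(r_j(y))\le j$, we get $j=i(r_j(y))$. In particular, $j$ is $0$ or a successor.

If $j>0$, then $y\notin X_{j-1}$, so there is $m$ such that $\varphi_{x,m}(y)=0$ for all $x\in M_{j-1}$. If $j=0$, put $m=0$. Choose $n\ge m$ so large that
\begin{enumerate}
\item[(i)] $g(z)\le n$ for every $z\in R$;
\item[(ii)] for every $i\in J$, the set $\{z\in Y_i:\pi_i(y)\in V_i(z,n)\}$ is finite.
\end{enumerate}

\emph{Step 3: finiteness.} Suppose that $y\in U(x,n)$, and let $i=i(x)$. As $U(x,n)\subseteq U(x,m)$, inclusion \eqref{eq:U1} gives $\varphi_{x,m}(y)>0$. Hence $x\notin M_{j-1}$, that is, $i\ge j$. So $y\in X_i$, and the point $z=r_i(y)$ belongs to $R$. By \eqref{eq:U2}, $\pi_i(z)=\pi_i(y)\notin\pi_i(F_{i,n})$, and thus $z\notin F_{i,n}$. In view of (i), this means that $z\notin M_{i-1}$. Therefore $i=i(z)\in J$.

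By \eqref{eq:U2} again, $\pi_i(y)\in V_i(\pi_i(x),n)$. For each $i\in J$, condition (ii) and the injectivity of $\pi_i$ on $M_i$ leave finitely many such $x$. Since $J$ is finite, so is $\{x:y\in U(x,n)\}$.
\end{proof}

We now answer question (A). For a set $\Gamma$ and $n\in\omega$, let $\sigma_n(\Gamma)$ be the subspace of $\{0,1\}^\Gamma$ consisting of the points with at most $n$ nonzero coordinates. It is a scattered compact space, and it is Eberlein compact, being weakly compact in $\ell_2(\Gamma)$.

\begin{theorem}\label{th:compact}
Assume $V=L$. For a compact space $X$, the following conditions are equivalent{\rm:}
\begin{enumerate}
\item[{\rm (1)}] $C_p(X)$ is distinguished.
\item[{\rm (2)}] $X$ is a countable union of compact subspaces, each of which embeds into some $\sigma_n(\Gamma)$.
\item[{\rm (3)}] $X$ is a countable union of scattered Eberlein compact spaces.
\end{enumerate}
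\end{theorem}
\begin{proof}
Assume (1). Then $X$ is scattered, hence zero-dimensional, and by Theorem \ref{th:cech} it is $\sigma$-scant. Let $F_n$ and $\{N_x:x\in F_n\}$ be as in Proposition \ref{prop:scant}(3). For $x\in F_n$ choose a clopen subset $C_x$ of $F_n$ with $x\in C_x\subseteq N_x\cap G_x$. If $y\ne x$ and $\rho(y)\ge\rho(x)$, then $y\notin C_x$. So the sets $C_x$ separate the points of $F_n$, and their characteristic functions embed $F_n$ into $\sigma_n(F_n)$. This proves (2), and (2) clearly implies (3).

Finally, scattered Eberlein compact spaces belong to $\Delta$ (see \cite{FKLS} or \cite[Section 3]{KL}). So (3) implies (1) by Lemma \ref{lem:operations} and Theorem \ref{th:KL}.
\end{proof}

It was shown in \cite{KL} that the Banach space $C(X)$ is Asplund for every compact $X\in\Delta$. Under $V=L$ more is true.

\begin{corollary}\label{cor:norm}
Assume $V=L$. Every \v{C}ech-complete $\Delta$-space is $\sigma$-discrete. If $X$ is compact and $C_p(X)$ is distinguished, then $C(X)$ has an equivalent norm whose dual norm is locally uniformly rotund. In particular, this norm is Fr\'echet differentiable away from the origin.
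\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{th:cech} and Proposition \ref{prop:productive}. By a theorem of M.~Raja \cite{Raja}, $C(X)^*$ has an equivalent dual locally uniformly rotund norm whenever the compact space $X$ is $\sigma$-discrete.
\end{proof}

Leiderman and Szeptycki \cite{LS} asked for a characterization of the trees which are $\Delta$-spaces in the interval topology. We consider trees for which this topology is Hausdorff; it is then locally compact. A subset of a tree is \emph{special} if it is a countable union of antichains. We use S.~Todor\v{c}evi\'c's pressing down lemma \cite{Todorcevic}: if a tree $T$ of height at most $\omega_1$ is not special, and $s(t)<t$ for all nonminimal $t\in T$, then $s$ is constant on a set which is not special.

\begin{corollary}\label{cor:tree}
Assume $V=L$. A Hausdorff tree belongs to $\Delta$ if and only if it is special.
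\end{corollary}
\begin{proof}
Antichains are closed and discrete, so special trees are $\sigma$-scant. Conversely, let $T\in\Delta$. Since $[0,\omega_1)\notin\Delta$ \cite[Section 3]{KL}, the height of $T$ is at most $\omega_1$. By Corollary \ref{cor:norm}, $T$ can be partitioned into discrete sets $A_n$, $n\in\omega$. For nonminimal $t\in A_n$ choose $s(t)<t$ with $(s(t),t]\cap A_n=\{t\}$. Each fibre of $s$ meets each $A_n$ in an antichain, so all fibres of $s$ are special. Hence $T$ is special.
\end{proof}

\begin{remark}
Corollaries \ref{cor:norm} and \ref{cor:tree} are not theorems of ZFC. Consistently there is a nonspecial Aronszajn tree in $\Delta$ (see \cite{LS}, where the example is credited to Todor\v{c}evi\'c). By the last proof, such a tree is not $\sigma$-discrete. Also, some restriction on $X$ is necessary in Theorem \ref{th:cech}. Balogh \cite{Balogh} constructed in ZFC a paracompact space which is not $\sigma$-discrete although all its subsets are $G_\delta$-sets. This space is in $\Delta$ and is not $\sigma$-scant.
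\end{remark}

\section{Metrizable spaces $X\in\Delta$}\label{metr}

Theorem \ref{th:decomposition} also gives information about arbitrary $\Delta$-spaces. A space is \emph{left-separated} if it has a well-ordering in which every point has a neighbourhood containing none of its predecessors. For spaces all of whose subsets are $G_\delta$-sets, the next two theorems are contained in \cite{BJ}; see also \cite{Reed}.

\begin{theorem}\label{th:left}
Assume $V=L$. Every $\Delta$-space is a countable union of left-separated subspaces.
\end{theorem}
\begin{proof}
We use induction on $|X|$, the countable case being trivial. Apply Theorem \ref{th:decomposition} with $\Phi$ constantly empty. By the inductive hypothesis, each set $\{x:i(x)=i\}$ is a union of left-separated subspaces $L_{i,k}$, $k\in\omega$. The countably many sets
\[
L^{n,k}=\bigcup_i\{x\in L_{i,k}:g(x)\le n\}
\]
cover $X$. Order $L^{n,k}$ first by $i$ and then by the well-ordering of $L_{i,k}$. If $x\in L^{n,k}$ and $i=i(x)$, then $X\setminus F_{i,n}$ is a neighbourhood of $x$ missing all $y\in L^{n,k}$ with $i(y)<i$. Some other neighbourhood of $x$ misses its predecessors in $L_{i,k}$. So $L^{n,k}$ is left-separated.
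\end{proof}

Recall that $X$ is a \emph{Moore space} if it has open covers $\mathcal G_m$, $m\in\omega$, such that the stars $\operatorname{St}(x,\mathcal G_m)$ form a base at each point $x$. Every metrizable space is a Moore space.

\begin{theorem}\label{th:metr}
Assume $V=L$. For a Moore (in particular, metrizable) space $X$, the following conditions are equivalent{\rm:}
\begin{enumerate}
\item[{\rm (1)}] $C_p(X)$ is distinguished.
\item[{\rm (2)}] $X$ is a countable union of closed discrete subspaces.
\item[{\rm (3)}] $X$ is $\sigma$-scant.
\item[{\rm (4)}] $X$ is $\sigma$-discrete.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L\subseteq X$ be left-separated, and let $L_m$ be the set of those $x\in L$ for which $\operatorname{St}(x,\mathcal G_m)$ contains no predecessor of $x$. Then $L=\bigcup_mL_m$. Each member of $\mathcal G_m$ contains at most one point of $L_m$, so $L_m$ is closed and discrete in $X$. Since discrete spaces are left-separated, this proves (4) $\Rightarrow$ (2). Together with Theorem \ref{th:left}, it also proves (1) $\Rightarrow$ (2). The implication (2) $\Rightarrow$ (3) is trivial, and (3) implies (1) and (4) by Proposition \ref{prop:productive}.
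\end{proof}

Theorems \ref{th:cech}, \ref{th:compact} and \ref{th:metr} together prove Theorem \ref{th:A}. The compact and metrizable cases have a common extension to \emph{paracompact $p$-spaces}, that is, perfect preimages of metrizable spaces.

\begin{corollary}\label{cor:p}
Assume $V=L$. A paracompact $p$-space belongs to $\Delta$ if and only if it is $\sigma$-scant.
\end{corollary}
\begin{proof}
Let $X\in\Delta$ admit a perfect map onto a metrizable space $Y$. Then $Y\in\Delta$, so $Y$ is a countable union of closed discrete sets. Hence $X$ is a countable union of closed subspaces, each of which is a topological sum of compact $\Delta$-spaces. The summands are $\sigma$-scant by Theorem \ref{th:cech}, and condition (2) of Proposition \ref{prop:scant} is preserved by sums. The converse is Proposition \ref{prop:productive}.
\end{proof}

\section{Products in $\Delta$ and open problems}\label{products}

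\emph{1. Products under $V=L$.} Combining Proposition \ref{prop:productive} with Theorems \ref{th:cech} and \ref{th:metr}, we obtain a strong positive answer to question (B).

\begin{theorem}\label{th:productL}
Assume $V=L$. If $X\in\Delta$ is \v{C}ech-complete or metrizable, then $X\times Y\in\Delta$ for every $Y\in\Delta$. In particular, finite products of compact $\Delta$-spaces are $\Delta$-spaces.
\end{theorem}

\emph{2. A counterexample.} We next prove that the opposite answer is consistent.

\begin{theorem}\label{th:counter}
Assume $2^{\aleph_1}=\aleph_2$. In a ccc forcing extension there are compact $\Delta$-spaces $K_0$ and $K_1$ of cardinality $\aleph_1$ and scattered height $3$ such that $K_0\times K_1\notin\Delta$.
\end{theorem}

We shall add two almost disjoint families of countable subsets of $\omega_1$, together with the lsc functions which put the associated spaces into $\Delta$. The pairwise intersections of members of the two families will witness that the product is not in $\Delta$. The general scheme, an iteration with finite conditions analysed by means of isomorphic copies of a condition, is that of \cite{Brendle} and \cite{CR}. Ladder system spaces which are countably metacompact but not perfect were obtained by ccc forcing in \cite{BB}.

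A \emph{diagram} $p$ consists of the following data:
\begin{enumerate}
\item[(a)] a finite set $u^p\subseteq\omega_1$;
\item[(b)] two relations $R^p_0,R^p_1\subseteq\{(\xi,\eta)\in u^p\times u^p:\xi<\eta\}$;
\item[(c)] a finite set $\Gamma^p\subseteq\omega_2$ and, for each $\gamma\in\Gamma^p$, a function $p_\gamma$ from a subset of $u^p$ to $\omega$.
\end{enumerate}
We write $q\le p$ if the following hold.
\begin{enumerate}
\item[(O1)] $u^p\subseteq u^q$, $R^q_e\cap(u^p)^2=R^p_e$ for $e<2$, $\Gamma^p\subseteq\Gamma^q$, and $p_\gamma\subseteq q_\gamma$ for $\gamma\in\Gamma^p$.
\item[(O2)] For $e<2$ and $\xi\in u^q\setminus u^p$, at most one $\eta\in u^p$ satisfies $(\xi,\eta)\in R^q_e$.
\item[(O3)] If $\gamma\in\Gamma^p$, $\eta\in\dom p_\gamma$, $\xi\in\dom q_\gamma\setminus\dom p_\gamma$ and $(\xi,\eta)\in R^q_0\cup R^q_1$, then $q_\gamma(\xi)\ge p_\gamma(\eta)$.
\end{enumerate}
This is a partial order. Let $p\rs\beta$ be the diagram obtained from $p$ by deleting the coordinates $\gamma\ge\beta$.

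By recursion we define posets $\PP_\beta$ for $\beta\le\omega_2$, and $\PP_\beta$-names $\dot f_\beta$ for functions $\omega_1\to\omega$ for $\beta<\omega_2$. The choice of the names will be specified later. A diagram $p$ belongs to $\PP_\beta$ if $\Gamma^p\subseteq\beta$ and, for every $\gamma\in\Gamma^p$, we have $p\rs\gamma\in\PP_\gamma$ and
\[
p\rs\gamma\Vdash_{\PP_\gamma}\dot f_\gamma(\xi)\le p_\gamma(\xi)\quad\text{for all }\xi\in\dom p_\gamma.
\]
Members of these posets are called \emph{conditions}. Induction on $\gamma\in\Gamma^r$ gives the following observation.
\begin{itemize}
\item[$(*)$] If a diagram $r$ extends two conditions $p$ and $q$, and $r_\gamma=p_\gamma\cup q_\gamma$ for all $\gamma\in\Gamma^r$, then $r$ is a condition.
\end{itemize}
Here a missing coordinate is read as the empty function.

\begin{lemma}\label{lem:basic}
Let $\gamma<\beta\le\omega_2$. Then $\PP_\gamma$ is a complete suborder of $\PP_\beta$. For each $\xi<\omega_1$, the conditions $p$ with $\xi\in\dom p_\gamma$ are dense in $\PP_\beta$.
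\end{lemma}
\begin{proof}
Let $p\in\PP_\beta$, and let $q\le p\rs\gamma$ belong to $\PP_\gamma$. Adjoining to $q$ the coordinates $p_\delta$ with $\delta\ge\gamma$, we obtain a diagram below $p$ and $q$, and it is a condition by $(*)$. Also, if two members of $\PP_\gamma$ have a common extension $r\in\PP_\beta$, then $r\rs\gamma$ is a common extension in $\PP_\gamma$. This proves the first assertion.

Any point can be added to $u^p$ without changing the other data, and any coordinate can be added to $\Gamma^p$ with the empty function. So assume that $\xi\in u^p$, $\gamma\in\Gamma^p$ and $\xi\notin\dom p_\gamma$. Take $q\le p\rs\gamma$ in $\PP_\gamma$ deciding $\dot f_\gamma(\xi)$, and let $k$ exceed the decided value and all values of $p_\gamma$. Adjoin to $q$ the coordinate $p_\gamma\cup\{(\xi,k)\}$. This gives a member of $\PP_{\gamma+1}$ below $p\rs(\gamma+1)$, to which we adjoin the remaining coordinates of $p$ as before.
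\end{proof}

Let $L\subseteq\omega_1$ be uncountable, and let $t^l$, $l\in L$, be conditions. Write $u^l$, $R_e^l$, $\Gamma^l$ for their components. We call this family \emph{uniform} if the following hold.
\begin{enumerate}
\item[(U1)] The sets $u^l$ form a $\Delta$-system with root $u$. All points of $u^l\setminus u$ lie above all points of $u$, and $l\in u^l\setminus u$.
\item[(U2)] The sets $\Gamma^l$ form a $\Delta$-system with root $\Gamma$.
\item[(U3)] For $l,l'\in L$ there is an increasing bijection $u^l\to u^{l'}$ which takes $l$ to $l'$, carries $R^l_e$ onto $R^{l'}_e$ for $e<2$, and carries $t^l_\gamma$ onto $t^{l'}_\gamma$ for $\gamma\in\Gamma$.
\end{enumerate}
The bijections in (U3) fix $u$ pointwise. By the $\Delta$-system lemma and counting, every family of conditions $t^l$, $l<\omega_1$, with $l\in u^l$ has a uniform subfamily.

\begin{lemma}\label{lem:amalgam}
Let $(t^l)_{l\in L}$ be uniform. Suppose that $i,l\in L$, that $s\le t^i$ is a condition, and that $u^l\cap u^s=u$ and $\Gamma^l\cap\Gamma^s=\Gamma$.
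\begin{enumerate}
\item[{\rm (1)}] The coordinatewise union of $s$ and $t^l$ is a condition extending both.
\item[{\rm (2)}] Suppose also that $j\in L$, $s\le t^j$ and $l<i,j$. Then the conclusion of {\rm (1)} remains true if we add $(l,i)$ to the relation $R_0$ of the union and $(l,j)$ to its relation $R_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the diagram described in (1) or in (2). On $u$, the relations of $t^l$ coincide with those of $t^i$, and hence with those of $s$. For $\gamma\in\Gamma$ we have $t^l_\gamma\rs u=t^i_\gamma\rs u\subseteq s_\gamma$. The extra pairs in (2) lie neither in $(u^s)^2$ nor in $(u^l)^2$. Thus $r$ is a diagram, and it satisfies (O1) with respect to both $s$ and $t^l$. By $(*)$, it remains to check (O2) and (O3). In (O3), only the coordinates $\gamma\in\Gamma$ need attention.

\emph{The relation $r\le s$.} Let $(\xi,\eta)\in R^r_e$ with $\xi\in u^l\setminus u$ and $\eta\in u^s$. By (U1), this pair cannot belong to $R^l_e$. So it is one of the extra pairs, and (O2) follows. In (O3), the new point $\xi$ must lie in $\dom t^l_\gamma\setminus u$. Hence $\xi=l$ and $\eta\in\{i,j\}$, and (U3) gives $r_\gamma(l)=t^l_\gamma(l)=t^\eta_\gamma(\eta)=s_\gamma(\eta)$.

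\emph{The relation $r\le t^l$.} First let $(\xi,\eta)\in R^r_e$ with $\xi\in u^s\setminus u$ and $\eta\in u^l$. This pair belongs to $R^s_e$, so $\eta\in u\subseteq u^i$. As $\xi<\eta$, (U1) gives $\xi\notin u^i$. Since $t^l_\gamma$ and $t^i_\gamma$ agree on $u$, the instances of (O2) and (O3) for such pairs follow from $s\le t^i$.

The remaining instance of (O3) concerns a pair $(\xi,\eta)\in R^l_e$ with $\eta\in\dom t^l_\gamma$ and $\xi\in(u\cap\dom s_\gamma)\setminus\dom t^l_\gamma$. Let $\eta'\in u^i$ correspond to $\eta$ under (U3). Then $(\xi,\eta')\in R^i_e$, $\eta'\in\dom t^i_\gamma$ and $\xi\notin\dom t^i_\gamma$. From $s\le t^i$ we get $s_\gamma(\xi)\ge t^i_\gamma(\eta')=t^l_\gamma(\eta)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
\emph{Step 1: the model.} Any $\omega_1$ conditions can be extended to conditions $t^l$ with $l\in u^l$. By Lemma \ref{lem:amalgam}(1), applied with $s=t^i$, any two members of a uniform subfamily are compatible. So each $\PP_\beta$ is ccc, however the names $\dot f_\gamma$ are chosen. Moreover, $|\PP_\beta|\le\aleph_2=2^{\aleph_1}$, and $\PP_{\omega_2}=\bigcup_{\beta<\omega_2}\PP_\beta$. By the usual bookkeeping, we can choose the names so that every function $\omega_1\to\omega$ in the extension by $\PP_{\omega_2}$ is the value $f_\gamma$ of some $\dot f_\gamma$.

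Let $H$ be $\PP_{\omega_2}$-generic. For $e<2$, $\eta<\omega_1$ and $\gamma<\omega_2$ put
\[
a^e_\eta=\{\xi:(\xi,\eta)\in R^p_e\text{ for some }p\in H\}\subseteq\eta,\qquad g_\gamma=\bigcup_{p\in H}p_\gamma.
\]
By (O2), $a^e_\eta\cap a^e_{\eta'}$ is finite for $\eta\ne\eta'$. If $\eta\in u^p$, then a new point $\xi<\eta$ can be added to $p$ together with the single pair $(\xi,\eta)$. Hence $a^e_\eta$ is infinite for $\eta\ge\omega$. By Lemma \ref{lem:basic}, $g_\gamma$ is defined on $\omega_1$, and $g_\gamma\ge f_\gamma$. By (O3), for every $\eta$,
\begin{equation}\label{eq:generic}
g_\gamma(\xi)\ge g_\gamma(\eta)\quad\text{for all but finitely many }\xi\in a^0_\eta\cup a^1_\eta.
\end{equation}

\emph{Step 2: the spaces.} Let $\Psi_e=\omega_1\cup\{x^e_\eta:\eta<\omega_1\}$, where the $x^e_\eta$ are new distinct points. The points of $\omega_1$ are isolated, and a basic neighbourhood of $x^e_\eta$ consists of $x^e_\eta$ and a cofinite subset of $a^e_\eta$. This space is Hausdorff and locally compact. Its one-point compactification $K_e=\Psi_e\cup\{\infty\}$ has cardinality $\aleph_1$ and scattered height $3$.

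Let $f:K_e\to\omega$. Choose $\gamma$ with $f_\gamma(\xi)=\max\{f(\xi),f(x^e_\xi),f(\infty)\}$ for all $\xi$. Put $g(\xi)=g(x^e_\xi)=g_\gamma(\xi)$ and $g(\infty)=f(\infty)$. Then $g\ge f$. The function $g$ is lsc by \eqref{eq:generic} and because it attains its minimum at $\infty$. So $K_e\in\Delta$.

\emph{Step 3: a property of the two families.} In the ground model, fix distinct points $z_i\in2^\omega$, $i<\omega_1$, and for $i\ne j$ let $d(i,j)=\min\{n:z_i(n)\ne z_j(n)\}$. We claim that for every $h:\omega_1\to\omega$ in the extension there are $m\in\omega$ and $i\ne j$ such that
\begin{equation}\label{eq:claim}
d(i,j)>m\quad\text{and}\quad a^0_i\cap a^1_j\cap h^{-1}(m)\text{ is infinite.}
\end{equation}

Let $\dot h$ be a name for such a function, and let $p$ be a condition. For $l<\omega_1$ choose $t^l\le p$ with $l\in u^l$ which decides $\dot h(l)$. Pass to a uniform subfamily $(t^l)_{l\in L}$ on which the decided value is a fixed $m$. Let $L_0$ consist of the first $\omega$ elements of $L$. Choose distinct $i,j\in L\setminus L_0$ with $z_i\rs(m+1)=z_j\rs(m+1)$, and let $q$ be a common extension of $t^i$ and $t^j$.

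Consider any $s\le q$. All but finitely many $l\in L_0$ satisfy $u^l\cap u^s=u$ and $\Gamma^l\cap\Gamma^s=\Gamma$. For each such $l$, Lemma \ref{lem:amalgam}(2) gives an extension of $s$ forcing that $l\in a^0_i\cap a^1_j$ and $\dot h(l)=m$. Therefore $q$ forces \eqref{eq:claim}. Since $p$ was arbitrary, the claim follows.

\emph{Step 4: the product.} Define $f:K_0\times K_1\to\omega$ by $f(x^0_i,x^1_j)=d(i,j)$ for $i\ne j$, and $f=0$ elsewhere. Suppose that $g\ge f$ is lsc. Apply Step 3 to $h(l)=g(l,l)$. By \eqref{eq:claim}, every neighbourhood of $(x^0_i,x^1_j)$ contains a point $(l,l)$ with $g(l,l)=m$. Hence $g(x^0_i,x^1_j)\le m<d(i,j)$, a contradiction. By Lemma \ref{lem:lsc}, $K_0\times K_1\notin\Delta$.
\end{proof}

\begin{corollary}\label{cor:square}
It is consistent with {\rm ZFC} that there is a compact space $K$ of cardinality $\aleph_1$ and scattered height $3$ such that $C_p(K)$ is distinguished and $C_p(K\times K)$ is not.
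\end{corollary}
\begin{proof}
Let $K$ be the topological sum of $K_0$ and $K_1$, and apply Lemma \ref{lem:operations} and Theorem \ref{th:KL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Both statements hold in $L$, by Theorems \ref{th:compact} and \ref{th:productL}. The first one fails in the model of Theorem \ref{th:counter}. Scattered Eberlein compact spaces have scant covers \cite[Section 3]{KL}, so by Proposition \ref{prop:productive} the second statement implies the first. Hence it fails in that model too.
\end{proof}

\emph{3. Open problems.} We do not know whether the implication just used can be reversed.

\begin{problem}
Suppose that the product of any two compact $\Delta$-spaces is a $\Delta$-space. Must every compact $\Delta$-space be a countable union of scattered Eberlein compact spaces?
\end{problem}

\begin{problem}
Does the Proper Forcing Axiom decide whether products of two compact $\Delta$-spaces are $\Delta$-spaces?
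\end{problem}

\v{C}ech-complete spaces and Moore spaces are $p$-spaces in the sense of Arhangel'ski\u{\i}. Theorems \ref{th:cech} and \ref{th:metr} and Corollary \ref{cor:p} therefore suggest our last question.

\begin{problem}
Does $V=L$ imply that every $p$-space in $\Delta$ is $\sigma$-scant?
\end{problem}

\end{document}
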